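\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{cite}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{corollary}{Corollary}
\newcommand{\Low}{\mathrm{Low}}

\title{Optimal Dynamic Unit-Disk Range Reporting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a set of $n$ points in the plane that changes by insertions and deletions. A \emph{unit-disk range reporting} query asks for the points of $P$ in a given disk of radius $1$. Wang and Zhao (STACS 2025) answered such queries in $O(\log n+k)$ time, where $k$ is the output size, using $O(n\log n)$ space, $O(\log^{3+\epsilon}n)$ amortized time per insertion, and $O(\log^{5+\epsilon}n)$ amortized time per deletion. We give a deterministic data structure with the same worst-case query time, $O(n)$ space, and $O(\log n)$ amortized time per update. All three bounds are optimal. The main new tool is a heap of curves in which each node holds the curves of logarithmically many lowest levels of its subtree. The method works for pseudo-lines, so it gives the same bounds for dynamic halfplane range reporting. It also reduces the update time for unit-disk range emptiness queries from $O(\log^{1+\epsilon}n)$ to $O(\log n)$.
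\end{abstract}

\section{Introduction}

Finding the points within a fixed distance of a query point is one of the oldest range searching problems. In \emph{unit-disk range reporting} (UDRR), we store a set $P$ of $n$ points in the plane so that the points in any query disk of radius $1$ can be listed quickly. Throughout, $k$ is the output size and $\epsilon>0$ is an arbitrarily small constant.

For a static set, Chazelle and Edelsbrunner~\cite{CE85} obtained $O(n)$ space and the optimal query time $O(\log n+k)$. These bounds can be attained with $O(n\log n)$ preprocessing time~\cite{AC09,CT16,WZ25}.

When $P$ undergoes insertions and deletions, one can lift the problem to halfspace range reporting in 3D. Chan's data structure~\cite{Chan10,Chan20} then gives $O(\log^2 n+k\log n)$ query time, with amortized insertion and deletion times $O(\log^2n)$ and $O(\log^4n)$. De Berg and Staals~\cite{BS23} obtained $O(\log^2n/\log\log n+k)$ query time, with $O(n\log n)$ space and amortized insertion and deletion times $O(\log^{3+\epsilon}n)$ and $O(\log^{5+\epsilon}n)$.\footnote{Trade-offs with slower queries were announced in~\cite{Wang26}, whose arXiv version reports an error in the main algorithm.} Wang and Zhao~\cite{WZ25} used the fixed radius to reduce this query time to $O(\log n+k)$, with the same space and update bounds. To our knowledge, theirs is the best previous result with optimal query time.

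The situation for halfplanes is similar. Chan~\cite{Chan12} achieved $O(\log n+k)$ query time with $O(n\log n)$ space and $O(\log^{6+\epsilon}n)$ expected amortized update time. Brodal and Jacob~\cite{BJ02} achieved $O(\log n)$ amortized update time for extreme-point queries, and hence for halfplane emptiness, but not for reporting.

\paragraph{Our result.}
We solve dynamic UDRR with $O(n)$ space, $O(\log n)$ amortized time per insertion or deletion, and $O(\log n+k)$ worst-case query time (Theorem~\ref{thm:main}). The data structure is deterministic and needs no general position assumption. With this query time, the update time is optimal in the algebraic computation tree model.

The same bounds hold for halfplane range reporting. We also obtain $O(\log n)$ update and query times for unit-disk range emptiness, where the previous update time was $O(\log^{1+\epsilon}n)$~\cite{WZ25}. Finally, we can find the lowest member of a dynamic set of pseudo-lines at a query abscissa within these bounds. For that problem, Agarwal et al.~\cite{ACHM19} gave $O(\log^2n)$ update time.

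\paragraph{Our approach.}
As in~\cite{WZ25}, we reduce UDRR to reporting the arcs below a point, where any two arcs cross at most once. Our solution to this problem has three parts.

The first part is a deletion-only structure that we call a \emph{thick heap}. It is a binary tree in which each curve is stored at one node. At every abscissa, the $K=\Theta(\log n)$ lowest curves of a subtree are stored at its root. Curves move only upwards, in batches that are large enough on average to pay for a binary search. The difficulty is that a curve may be low along many parts of the axis, so that removing it does damage in many places. We show that such a removal also lowers the ranks of many other curves, and this pays for the damage. As a result, each curve costs $O(1)$ amortized time per tree level.

The second part searches many heaps at once. We copy the curves at their roots into secondary structures of polylogarithmic size, and we open a heap only when it is known to contain $K$ curves of the output. The secondary structures receive few deletions, so they may have a slow deletion algorithm.

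The third part supplies the first secondary structure. It rests on a static reporting structure that can be built in linear time from sorted input.

Several ideas come from earlier work. Combining a logarithmic method of high degree with an interval tree of secondary structures is due to Chan~\cite{Chan01}. Keeping deletion-only structures intact under binary merges, and bootstrapping twice from a structure with slow deletions, are due to Brodal and Jacob~\cite{BJ02}. Our lists play the role of the conflict lists of a shallow cutting~\cite{Mat92}, and we count their deletions as in~\cite{Chan10}. Static thick layers appear in~\cite{AAEFV00}, and heaps refilled in batches appear in~\cite{FJKT99}. The static structure builds on hull trees~\cite{OvL81} and on the search through convex layers of~\cite{CGL85}. We make no attempt to optimize constants.

\paragraph{Outline.}
Section~\ref{sec:pre} defines the curves we work with. Section~\ref{sec:main} derives the main theorem from two lemmas. Section~\ref{sec:heap} develops thick heaps, and Sections~\ref{sec:boot} and~\ref{sec:base} prove the two lemmas. Section~\ref{sec:end} gives the lower bound and the other applications.

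\section{Preliminaries}
\label{sec:pre}

We use the real RAM, with square roots but without the floor function. In asymptotic bounds, $\log n$ stands for $\log_2(n+2)$. The coordinates of a point $p$ are $x(p)$ and $y(p)$, and $D_q$ is the closed unit disk centered at $q$.

\begin{definition}[Pseudo-line family]
\label{def:family}
A \emph{pseudo-line family} consists of a set of \emph{curves}, a linearly ordered set $X$ of \emph{abscissae} with extreme elements $x_{\min}<x_{\max}$, and a linear order $<_x$ on the curves for each $x\in X$, subject to the following conditions. We write $\prec$ for $<_{x_{\min}}$.
\begin{enumerate}
\item If $f\prec g$, then either $f<_xg$ for all $x$, or there is a \emph{swap abscissa} $t$ such that $g<_xf$ exactly when $x\ge t$.
\item Different pairs of curves have different swap abscissae.
\item Curves and abscissae take $O(1)$ space each. In $O(1)$ time we can compare two abscissae, compare two curves under $\prec$, and find their swap abscissa or decide that there is none.
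\end{enumerate}
\end{definition}

If $f<_xg$, we say that $f$ is \emph{below} $g$ at $x$. The \emph{rank} of $f$ at $x$ in a finite set $S\ni f$ is its position in $S$ under $<_x$; the lowest curve has rank $1$. Let $\Low_j(S,x)$ be the set of curves of rank at most $j$. A \emph{range} is a subset of $X$ of the form $[x,x')$ or $[x,x_{\max}]$. We often use the following consequence of the first condition.

\begin{observation}
\label{obs:rank}
Let $x_1\le x\le x_2$. If $g$ is below $f$ at $x$, then $g$ is below $f$ at $x_1$ or at $x_2$. Hence the rank of $f$ at $x$ is at most the sum of its ranks at $x_1$ and $x_2$.
\end{observation}

The next lemma takes care of degenerate input. Points are ordered lexicographically.

\begin{lemma}
\label{lem:ties}
Suppose that each point $p$ of a planar region defines a continuous function $f_p$ on an interval $[x_0,x_1]$. Suppose that, for $p<p'$, the difference $f_p-f_{p'}$ is strictly increasing or a nonzero constant, and that values and intersections can be computed in $O(1)$ time. Then the functions form a pseudo-line family in which each $x\in[x_0,x_1]$ corresponds to an abscissa whose order refines the order by value at $x$.
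\end{lemma}
\begin{proof}
An abscissa is a pair $(x,\pi)$, where $\pi$ is a pair of points or a symbol $\bot$ smaller than all pairs. All pairs are compared lexicographically, and $X$ runs from $(x_0,\bot)$ to $(x_1,\bot)$. At $(x,\pi)$ we compare functions by their values at $x$. If $f_p(x)=f_{p'}(x)$ and $p<p'$, we put $f_p$ below $f_{p'}$ exactly when $\pi<(p,p')$.

This relation is transitive: as $\pi$ grows, three tied points $p<p'<p''$ pass through the orders $pp'p''$, $p'pp''$, $p'p''p$, and $p''p'p$. Two functions that meet at $x<x_1$ swap at $(x,(p,p'))$, and no other pair swaps there. All remaining pairs keep their order. The number $x$ corresponds to $(x,\bot)$.
\end{proof}

\section{Dynamic range reporting}
\label{sec:main}

We reduce UDRR to the following problem.

\begin{problem}[Dynamic prefix reporting]
\label{prob:prefix}
Maintain a set of $n$ curves from a pseudo-line family under insertions and deletions. A \emph{prefix query} consists of an abscissa $x$ and a constant-time test that \emph{selects} some curves, such that any curve below a selected curve at $x$ is also selected. The query asks for all selected curves of the set.
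\end{problem}

\begin{lemma}
\label{lem:prefix}
Problem~\ref{prob:prefix} can be solved deterministically with $O(n)$ space, $O(\log n)$ amortized update time, and $O(\log n+k)$ worst-case query time.
\end{lemma}

We first show how the lemma gives our main result.

\begin{theorem}
\label{thm:main}
A set $P$ of points in the plane can be maintained in a deterministic data structure of $O(n)$ space that supports insertions and deletions in $O(\log n)$ amortized time and unit-disk range reporting queries in $O(\log n+k)$ worst-case time. Here $n$ is the current size of $P$.
\end{theorem}
\begin{proof}
Coincident points are stored once, with a list of their copies. On each coordinate axis we keep a search tree of \emph{seeds}, any two of which are more than $0.1$ apart. Each coordinate of a new point is assigned to a seed within distance $0.1$, and it becomes a seed itself if there is none. A seed with nothing assigned to it is discarded. The points assigned to the same pair $c$ of seeds form a \emph{cluster}, and we keep the nonempty clusters in a third search tree. This takes $O(\log n)$ time per update. A disk $D_q$ can contain points only from the $O(1)$ clusters with $\|q-c\|_\infty\le1.1$, which we find in $O(\log n)$ time.

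Consider one such cluster, and take $c$ as the origin. After a rotation by a multiple of $90^\circ$, we have $y(q)\le-|x(q)|$. If $|y(q)|\le0.5$, the whole cluster lies in $D_q$, since $2\cdot0.6^2<1$. If $|x(q)|>0.85$, none of it does, since $2\cdot0.75^2>1$. Otherwise $q$ is lower than every point $p$ of the cluster, and $p\in D_q$ exactly when $f_p(x(q))\le y(q)$, where
\[
f_p(x)=y(p)-\sqrt{1-(x-x(p))^2},\qquad x\in[-0.85,0.85].
\]
These functions are translates of one strictly convex function, so Lemma~\ref{lem:ties} applies and the query is a prefix query. For each cluster and each of the four rotations, we keep the structure of Lemma~\ref{lem:prefix}.
\end{proof}

We prove Lemma~\ref{lem:prefix} by improving the deletion time in stages. For a nondecreasing function $T(n)\ge\log n$, a \emph{$T$-structure} is a deterministic solution to Problem~\ref{prob:prefix} with $O(n)$ space, $O(\log n+k)$ worst-case query time, $O(\log n)$ amortized insertion time, and $O(T(n))$ amortized deletion time. Amortized bounds refer to sequences that start from the empty set.

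\begin{lemma}
\label{lem:boot}
If there is a $T$-structure with $T(n)=O(n^2)$, then there is a $T'$-structure with $T'(n)=\log n+T(c\log^{12}n)$, for a constant $c$.
\end{lemma}

\begin{lemma}
\label{lem:base}
There is a $T$-structure with $T(n)=n\log n$.
\end{lemma}

Applying Lemma~\ref{lem:boot} to Lemma~\ref{lem:base} gives deletion time $O(\log^{13}n)$. Applying it again gives $O(\log n+(\log\log n)^{13})=O(\log n)$. Thus Lemma~\ref{lem:prefix} follows from these two lemmas.

\section{Thick heaps}
\label{sec:heap}

Let $N$ be an upper bound on the number of curves, larger than a suitable constant. Let $K$ be the least power of two with $K\ge\log N$, and let $M=8K$. We first describe the structure kept at one node of a heap. It is used a second time in Section~\ref{sec:boot}.

\subsection{Slab systems}

Let $S$ be a set of curves that undergoes only removals, so that ranks in $S$ never increase. Let $A\subseteq S$ be initially empty. A curve $f\in S\setminus A$ may \emph{join} $A$ with an \emph{anchor} $a(f)$, a fixed abscissa at which its rank in $S$ is at most $M$. It leaves $A$ only when it is removed from $S$. At most $M$ curves of $A$ can share an anchor.

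A \emph{slab system} for $(S,A)$ partitions $X$ into ranges called \emph{slabs}, kept in a search tree. Initially there is one slab. The ends $w,w'$ of a slab $\sigma$ are its \emph{walls}, and $\bar\sigma=[w,w']$. Its \emph{bucket} $B_\sigma$ is the set of curves of $A$ anchored in $\sigma$. It also has a \emph{list} $\Lambda_\sigma$, which we \emph{build} by setting
\[
\Lambda_\sigma=B_\sigma\cup\Low_{4M}(S,w)\cup\Low_{4M}(S,w').
\]
A curve that later joins $B_\sigma$ is added to $\Lambda_\sigma$. A batch of curves with a common anchor can join in $O(K)$ time. A curve removed from $S$ is taken out of every list, using pointers to its occurrences. Each such occurrence is a \emph{loss} of its list.

To \emph{tidy} the system, we repeatedly perform the first applicable step below, until none applies.
\begin{enumerate}
\item \emph{Split} a slab with $|B_\sigma|>42M$ at its median anchor. Each new bucket has at least $|B_\sigma|/2-M\ge20M$ curves.
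\item \emph{Merge} a slab with $|B_\sigma|<6M$ with a neighbor, if it has one.
\item \emph{Renew} a slab whose list has had at least $K$ losses since it was built. Its walls stay the same.
\end{enumerate}
Each step builds the lists of the resulting slabs. The $O(1)$ sets $\Low_{4M}(S,w)$ that it needs are computed before anything is changed. The rest of the step takes $O(K)$ time.

Between two tidyings, at most $M$ curves will be removed and $O(K)$ curves will join. A list therefore always has fewer than $K+M\le2M$ losses, and the following properties hold at all times, even between the steps of a tidying.
\begin{itemize}
\item[(S1)] Every curve of $\Lambda_\sigma$ has rank at most $4M$ somewhere in $\bar\sigma$.
\item[(S2)] $\Lambda_\sigma$ contains every curve of rank at most $2M$ at a wall of $\sigma$.
\item[(S3)] $|\Lambda_\sigma|=O(K)$, and $|B_\sigma|\ge5M$ unless $\sigma$ is the only slab.
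\end{itemize}
By (S3), the system takes $O(K+|A|)$ space. In a tidy system, $|\Lambda_\sigma|\le50M$.

\begin{lemma}
\label{lem:search}
Let $f\in A$, and let $\sigma$ be a slab.
\begin{enumerate}
\item If $f$ has rank at most $M$ at some $x\in\bar\sigma$, then $f\in\Lambda_\sigma$.
\item If $f$ has rank at most $4M$ at some $x\in\sigma$, then $f$ is in the list of $\sigma$ or of a neighbor of $\sigma$.
\item A prefix query on $A$ can be answered in $O(K+k)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $f\notin B_\sigma$, a wall of $\sigma$ lies between $a(f)$ and $x$. By Observation~\ref{obs:rank}, $f$ has rank at most $2M$ there, so (S2) applies.

For the other parts we need the following claim: if a slab $\tau$ lies between $x$ and $a(f)$, and at least $M$ curves of $B_\tau$ are above $f$ at $x$, then $f\in\Lambda_\tau$. Indeed, fewer than $M$ curves are below $f$ at $a(f)$. So some $g\in B_\tau$ is above $f$ at both $x$ and $a(f)$, and hence at $a(g)$. Thus $f$ has rank at most $M$ at $a(g)$, and (1) applies.

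(2) This is clear if $f$ is anchored in $\sigma$ or in a neighbor. Otherwise a neighbor $\tau$ lies between $x$ and $a(f)$. Of the at least $5M$ curves of $B_\tau$, fewer than $4M$ are below $f$ at $x$. The claim gives $f\in\Lambda_\tau$.

(3) Scan the list of the slab containing the query abscissa $x$. Then scan the lists to its right, stopping after the first slab whose bucket has at least $M$ unselected curves. Do the same on the left. Unselected curves are above selected ones at $x$, so by the claim we see every selected curve of $A$. Duplicates are suppressed by temporary marks. All but three of the scanned slabs have at least $4M$ selected curves in their buckets, and these pay for the scans.
\end{proof}

One curve may occur in many lists. The next lemma shows that this does no harm.

\begin{lemma}
\label{lem:steps}
If $a$ curves join $A$ and $r$ curves are removed from $S$, then there are $O(a+r)$ losses and $O(1+(a+r)/K)$ tidying steps in total.
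\end{lemma}
\begin{proof}
Let $\Psi$ be the sum, over $f\in A$, of the rank of $f$ at its anchor. A join increases $\Psi$ by at most $M$, and nothing else increases it.

Suppose that a curve $g$ is removed while it occurs in $t>4$ lists. Apply (S1) to the leftmost and rightmost of the corresponding slabs. This gives abscissae $x_1$ and $x_2$ at which $g$ has rank at most $4M$. By (S3), at least $5M(t-2)$ curves are anchored in $[x_1,x_2]$. By Observation~\ref{obs:rank}, at most $8M$ of them are equal to $g$ or are below $g$ at their own anchors. For each of the others, the rank at its anchor drops by one. So $\Psi$ drops by at least
\[
5M(t-2)-8M\ge5M(t-4).
\]
Summing over all removals shows that there are at most $4r+a/5$ losses. Each renewal accounts for at least $K$ of them.

For the other steps, let $\Phi$ be the sum, over all slabs, of the distance from $|B_\sigma|$ to the interval $[18M,36M]$. Initially $\Phi=18M$, and a join or removal changes $\Phi$ by at most one. Splitting a bucket of size $b>42M$ replaces the term $b-36M$ by terms of total at most $\max\{0,b-56M\}$. Merging a bucket of size $b<6M$ removes the term $18M-b$ and increases the term of the neighbor by at most $b$. In both cases $\Phi$ drops by at least $6M$.
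\end{proof}

\subsection{Defining the heap}

A \emph{thick heap} is a binary tree in which each curve is stored at exactly one node. The set $L_v$ of curves stored at $v$ is its \emph{layer}, and $S_v$ is the union of the layers in the subtree of $v$. Node $v$ keeps a slab system for $(S_v,L_v)$. Curves will only be deleted or moved to ancestors. So $S_v$ only shrinks, and a curve leaves $L_v$ only by leaving $S_v$, as a slab system requires.

After the list of a slab $\sigma$ of $v$ is built, and before $S_v$ changes, we will \emph{certify} $\sigma$. This means making sure that $L_v$ contains every curve with rank at most $2K$ in $S_v$ somewhere in $\sigma$. A curve is \emph{visible} at $x\in\sigma$ if its rank at $x$ was at most $2K$ when $\sigma$ was last certified. A node is \emph{valid} if its system is tidy and all its slabs are certified.

\begin{observation}
\label{obs:heap}
If $v$ is valid, every curve of $\Low_K(S_v,x)$ is visible at $x$ and belongs to $L_v$.
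\end{observation}
\begin{proof}
Let $x\in\sigma$. At certification, the curves visible at $x$ were in $L_v$, and hence in $\Lambda_\sigma$ by Lemma~\ref{lem:search}(1). Any other curve had $2K$ of them below it. Fewer than $K$ have been lost since.
\end{proof}

\begin{lemma}
\label{lem:heapquery}
If all proper descendants of $v$ are valid, then $\Low_{4M}(S_v,x)$ can be computed in $O(K)$ time. If $v$ is also valid, a prefix query on $S_v$ takes $O(K+k)$ time.
\end{lemma}
\begin{proof}
Let $f\in\Low_{4M}(S_v,x)$ be stored at a node $u$ that is $i$ levels below $v$. By Observation~\ref{obs:heap}, the layer of each node strictly between $u$ and $v$ contains $K$ curves below $f$ at $x$. Thus $(i-1)K<4M$, and so $i\le32$. The rank of $f$ in $S_u$ is also at most $4M$, so Lemma~\ref{lem:search}(2) applies at $u$. We therefore collect three lists from each of the $O(1)$ nodes within $32$ levels of $v$, and run linear-time selection on their union.

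For a prefix query, apply Lemma~\ref{lem:search}(3) to $L_v$. If fewer than $K$ curves are found, then by Observation~\ref{obs:heap} there are no others. Otherwise recurse into both children, and charge their $O(K)$ overhead to the curves just found.
\end{proof}

A curve enters a list of $v$ only while it is stored at most $32$ levels below $v$. Hence it occurs in the lists of only $O(1)$ nodes, and we keep its occurrence pointers separately for each of them.

\subsection{Maintaining the heap}

To certify a slab we examine only $O(1)$ abscissae. We find them by pairing curves and taking a median crossing, as in prune-and-search~\cite{Meg83}.

\begin{lemma}
\label{lem:test}
Given $w<w'$ and a set $\Lambda$ with $M\le|\Lambda|\le50M$, we can find in $O(K)$ time abscissae $w=t_0<\dots<t_m=w'$, with $m=O(1)$, such that $\Low_M(\Lambda,t_i)$ and $\Low_M(\Lambda,t_{i+1})$ share at least $M/2$ curves for every $i$.
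\end{lemma}
\begin{proof}
Start with $w$ and $w'$. Suppose that consecutive abscissae $x<x'$ violate the condition. Choose $M/2$ curves $f_i$ that are among the $M$ lowest at $x$ but not at $x'$, and $M/2$ curves $g_i$ for which the opposite holds. Every $f_i$ is below every $g_j$ at $x$ and above it at $x'$. Let $y$ be the $(M/4)$-th smallest swap abscissa of the pairs $(f_i,g_i)$. Then $x<y<x'$, and we add $y$ to the sequence. This takes $O(K)$ time.

If $(f_i,g_i)$ and $(f_j,g_j)$ have both swapped at $y$, then the lower of $g_i,g_j$ is below both $f_i$ and $f_j$ there. So $(f_i,g_j)$ or $(f_j,g_i)$ swaps in $(x,y]$. Hence $(x,y]$ contains at least $\binom{M/4+1}{2}\ge M^2/32$ swaps. By the symmetric argument, so does $(y,x']$. Since $\Lambda$ has only $O(M^2)$ pairs, the process stops after $O(1)$ additions.
\end{proof}

To \emph{promote at $x$}, we compute $\Low_M(S_v,x)$ and move those of its curves that are not in $L_v$ into $L_v$, with anchor $x$. We then repair, in bottom-up order, every proper descendant $u$ whose set $S_u$ has lost a curve.

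To \emph{repair} a node $v$ whose proper descendants are valid, we tidy its system. Then, while there is an uncertified slab $\sigma$, we make the following \emph{attempt} and tidy again.
\begin{itemize}
\item If $|S_v|\le M$, promote at $x_{\min}$ and declare $\sigma$ certified.
\item Otherwise, apply Lemma~\ref{lem:test} to the walls of $\sigma$ and the current list $\Lambda=\Lambda_\sigma$, which is large enough by (S2). Promote at $t_0,\dots,t_m$ in turn. If fewer than $K$ curves were moved into $L_v$ in total, declare $\sigma$ certified.
\end{itemize}
Repairing $v$ changes neither $S_v$ nor the set of any ancestor. So each set $S_u$ loses at most $M$ curves before $u$ is repaired. An attempt adds $O(K)$ curves to $L_v$. Thus the assumptions made for slab systems hold.

\begin{lemma}
\label{lem:cert}
When $\sigma$ is declared certified, every curve of $S_v\setminus L_v$ has rank greater than $2K$ throughout $\sigma$.
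\end{lemma}
\begin{proof}
In the first case $L_v=S_v$. In the second, let $U_i=\Low_M(S_v,t_i)$. By Lemma~\ref{lem:search}(1), the curves of $U_i\setminus\Lambda$ were not in $L_v$ before the attempt. They are in $L_v$ now, so there are fewer than $K$ of them. Also $U_i\cap\Lambda\subseteq\Low_M(\Lambda,t_i)$, so $U_i$ misses fewer than $K$ curves of $\Low_M(\Lambda,t_i)$. It follows that
\[
|U_i\cap U_{i+1}|\ge M/2-2K=2K.
\]
A curve outside $L_v$ is above all these curves at $t_i$ and at $t_{i+1}$, and hence throughout $[t_i,t_{i+1}]$.
\end{proof}

We use three operations on heaps. We \emph{create} a leaf from at most $K$ curves by anchoring all of them at $x_{\min}$ in one certified slab. We \emph{link} two heaps by giving them a new root with an empty layer, building the list of its only slab, and repairing it. We \emph{delete} a curve by removing it from every set $S_u$ that contains it and repairing those nodes bottom-up. After each operation, all nodes are valid.

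\begin{lemma}
\label{lem:heap}
Let $n_v$ be the size of $S_v$ when $v$ is created. Any sequence of these operations takes $O(\sum_v(K+n_v))$ time, and $v$ makes $O(1+n_v/K)$ attempts. The space is $O(K)$ per node plus $O(1)$ per curve.
\end{lemma}
\begin{proof}
At most $n_v$ curves join $L_v$, and at most $n_v$ leave $S_v$. By Lemma~\ref{lem:steps}, $v$ has $O(n_v)$ losses and builds $O(1+n_v/K)$ lists. Each attempt either certifies a slab, which happens at most once per list built, or moves at least $K$ curves into $L_v$. This bounds the number of attempts.

By Lemmas~\ref{lem:heapquery} and~\ref{lem:test}, a tidying step or an attempt takes $O(K)$ time, apart from the losses and repairs at descendants, which are counted there. Every repair of $v$ after the first follows a removal from $S_v$, which pays for starting it. The space bound follows from (S3), since the layers are disjoint.
\end{proof}

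\section{Proving Lemma~\ref{lem:boot}: Searching many heaps at once}
\label{sec:boot}

We work in phases. A phase that starts with $n_0$ curves inserts them into an empty structure and then serves $\lceil n_0/2\rceil$ updates. Sets of constant size are kept in a plain list. Let $N=2n_0$, define $K$ and $M$ as before, and let $Z=K^{12}$. The number of curves is $\Theta(N)$ while the phase serves operations. It therefore suffices to process at most $N$ updates, of which $r$ are deletions, in total time
\begin{equation}
\label{eq:goal}
O\bigl(N\log N+r\,T(Z)\bigr),
\end{equation}
using $O(N)$ space and $O(\log N+k)$ query time.

\subsection{Groups and strips}

We use the logarithmic method~\cite{BS80} with base $K$. New curves go into a \emph{buffer}, which is a $T$-structure. After every $Z$ insertions, the curves in the buffer become a \emph{group} of level $0$, and we start a new buffer. When a level would receive its $K$-th group, the $K$ groups are instead united into one group of the next level. There are $h=O(\log N/\log K)$ levels and $O(K^2)$ groups.

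Each group is stored in a thick heap whose tree is perfect. Each leaf is created from the surviving curves of $K$ consecutive insertions, and groups are united by linking their heaps. A phase creates $O(N/K)$ nodes, and a node of height $i$ has $n_v\le2^iK$. By Lemma~\ref{lem:heap}, the heaps take $O(N\log N)$ time and $O(N)$ space.

We identify a group with its root $v$, and call the curves of $L_v$ its \emph{top curves}. In the rest of this section, the rank of a curve is its rank in its group.

\paragraph{Strips.}
Each nonempty level partitions $X$ into ranges called \emph{strips}, starting with one. A strip has a $T$-structure holding all top curves of the level that are anchored in it. When a strip would hold more than $Z$ curves, we split it at the median anchor and build two new $T$-structures by insertions. At most $KM$ curves of a level share an anchor, so each half receives at most $2Z/3$ curves. Strips are never merged. When the level is emptied, its strips and their structures are discarded, without performing any deletions.

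The strips of all levels are also stored in a priority search tree~\cite{McC85}. This structure maintains $m$ intervals in $O(m)$ space with $O(\log m)$ update time, and reports the $j$ intervals containing a given value in $O(\log m+j)$ time. So we can find the at most $h$ strips containing an abscissa in $O(\log N)$ time.

A \emph{period} of a level lasts from the arrival of its first group until the level is emptied or the phase ends. Its \emph{weight} $W\ge Z$ is the number of insertions from which its groups were formed. The weights of all periods of all levels sum to at most $hN$. A strip receives at least $Z/3$ new curves before it splits. Thus $O(W/Z)$ strips exist during a period, and their $T$-structures receive $O(W)$ insertions.

These insertions take $O(hN\log K)=O(N\log N)$ time in total. We need to locate a strip only once per promotion, and Lemma~\ref{lem:heap} covers that cost. Deleting a curve causes at most one deletion in a strip or in the buffer. All of this is within~\eqref{eq:goal}.

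\subsection{Wide curves}

A top curve may be visible outside its strip. To find such curves, we declare some top curves \emph{wide}. A wide curve stays in its strip, and it remains wide until it is deleted or its group is united with others.

After a group $v$ is formed or undergoes a deletion, we put its new top curves into their strips. Then we apply the following rules to each current slab $\sigma$ of $v$ that was certified during the operation.
\begin{itemize}
\item[(W1)] A top curve in $\Lambda_\sigma$ becomes wide if its strip contains neither wall of $\sigma$.
\item[(W2)] A top curve of $v$ becomes wide if it has rank at most $2M$ at an end of a strip of its level that contains a wall of $\sigma$.
\end{itemize}
There is one more rule.
\begin{itemize}
\item[(W3)] When a strip is split at $c$, all top curves of its level with rank at most $2M$ at $c$ become wide.
\end{itemize}
By Lemma~\ref{lem:heapquery}, finding these curves takes $O(K)$ time per certification and $O(K^2)$ time per split. This is $O(N\log N)$ in total.

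\begin{lemma}
\label{lem:narrow}
A top curve that is not wide is visible only in its own strip.
\end{lemma}
\begin{proof}
Suppose that $f$ is visible at an abscissa $x\in\sigma$ outside its strip $\mu$. Some end of $\mu$ lies between $a(f)$ and $x$, and $f$ has rank at most $M+2K\le2M$ there. This situation can arise in only two ways. If it arises from the certification of $\sigma$, then $f\in\Lambda_\sigma$, and (W1) or (W2) makes $f$ wide. If it arises from a split that separates $x$ from $a(f)$, then (W3) does.
\end{proof}

\begin{lemma}
\label{lem:wide}
Suppose that a group $v$ belongs to a period of weight $W$ and undergoes $r_v$ deletions during it. Then $O(KW/Z+r_v)$ of its curves become wide.
\end{lemma}
\begin{proof}
At most $r_v$ wide curves are deleted, so we count those that survive the period. Strip ends never disappear and ranks never increase. Therefore only $O(KW/Z)$ survivors ever had rank at most $5M$ at a strip end. This covers (W2) and (W3).

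Suppose that (W1) makes $f$ wide, and let $\mu$ be its strip at that time. If $f\notin B_\sigma$, then $f$ has rank at most $4M$ at a wall $w$ of $\sigma$. Since $w\notin\mu$, an end of $\mu$ lies between $a(f)$ and $w$. There $f$ has rank at most $5M$, so it has been counted.

If $f\in B_\sigma$, then $\mu$ meets $\sigma$ but contains neither wall, so $\mu\subseteq\sigma$. Fix $\mu$, and consider the last time that this case occurs for $\mu$. Every survivor made wide in this way with strip $\mu$ belongs to one bucket at that time. So there are $O(K)$ of them for each of the $O(W/Z)$ strips of the period.
\end{proof}

\paragraph{Ranges of wide curves.}
Each group $v$ keeps a second slab system. It is a system for $(S_v,A_v)$, where $A_v$ is the set of wide curves, with their original anchors. We update it after the heap has been repaired, so that Lemma~\ref{lem:heapquery} supplies the sets $\Low_{4M}(S_v,w)$. We tidy it after each removal or join. Its slabs need no certification.

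For $f\in A_v$, let $I(f)$ be the smallest range containing all slabs of the second system whose lists contain $f$. We maintain it by keeping the occurrences of each curve in a search tree. These ranges have two properties.
\begin{itemize}
\item[(I1)] If $f\in A_v$ has rank at most $K$ at $x$, then $x\in I(f)$.
\item[(I2)] Each abscissa lies in $O(K^3)$ of the ranges $I(f)$, over all groups.
\end{itemize}
Property (I1) follows from Lemma~\ref{lem:search}(1). For (I2), let $x\in I(f)$. Either $f$ is in the list of the slab containing $x$, or it is in lists on both sides of that slab. In the second case, (S1) and Observation~\ref{obs:rank} show that its rank at $x$ is at most $8M$. So each group contributes $O(K)$ ranges.

A range appears, changes, or disappears only when a curve joins $A_v$ or an occurrence in a list is created or destroyed. This includes discarding the system at the end of the period. By Lemmas~\ref{lem:steps} and~\ref{lem:wide}, a group has $O(KW/Z+r_v)$ such events. A period has fewer than $K$ groups, so the number of events in the phase is
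\begin{equation}
\label{eq:events}
O(K^2hN/Z+r)=O(hN/K^{10}+r).
\end{equation}

\paragraph{The interval tree.}
The wide curves of all groups are stored in one B-tree. Its leaves partition $X$ into ranges, and its internal nodes have between $K$ and $2K$ children, except that the root may have fewer. Each node has a $T$-structure. A wide curve $f$ is stored at the lowest node whose range contains $I(f)$. When ranges change, we first delete all affected curves and then reinsert them, so that (I2) always holds for the stored curves.

If $f$ is stored at an internal node, $I(f)$ contains the left end of the range of a child. By (I2), an internal node therefore holds $O(K^4)$ curves. When a leaf holds more than $K^5$ curves, we split it at the median of the left ends of their ranges. By (I2), each new leaf receives at most $2K^5/3$ curves. The split may propagate towards the root. We discard the $T$-structures on this path and reinsert their $O(K^5)$ curves; no other curve changes its node. This costs $O(1)$ amortized reinsertions per insertion. Nodes are never merged.

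By~\eqref{eq:events}, the tree has $O(N)$ nodes and height $O(\log N/\log K)$. Each event costs $O(K+T(K^5))$ amortized time, which is $O(K^{10})$ because $T(n)=O(n^2)$. So all events together cost $O(hN+r(K+T(K^5)))$, which is within~\eqref{eq:goal}.

Each curve is in at most two $T$-structures, and the second slab system of $v$ takes $O(K+|A_v|)$ space. The total space is therefore $O(N)$.

\subsection{Answering queries}

Given a prefix query at $x$, we pass it to the buffer, to the strips containing $x$, and to the nodes of the interval tree whose ranges contain $x$. These are $O(\log N/\log K)$ structures of size at most $K^{12}$, and each selected curve is reported at most twice. This takes $O(\log N+k)$ time.

We have now found every selected curve $f$ whose rank at $x$ is at most $K$. Indeed, by Observation~\ref{obs:heap}, $f$ is a top curve visible at $x$. If it is not wide, its strip contains $x$ by Lemma~\ref{lem:narrow}. If it is wide, the range of its node contains $x$ by (I1).

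Each top curve points to its group, so we can count the distinct curves found in each group. If a group has contributed fewer than $K$ curves, it has no other selected curves. Otherwise it has $k_v\ge K$ selected curves, and Lemma~\ref{lem:heapquery} reports them in $O(K+k_v)=O(k_v)$ time. We suppress duplicates by temporary marks. The total query time is $O(\log N+k)$, which proves Lemma~\ref{lem:boot}.

\section{Proving Lemma~\ref{lem:base}: A structure with slow deletions}
\label{sec:base}

The lemma rests on the following static structure. To \emph{locate} $x$ in a sorted list is to find the last element that is at most $x$. All such lists begin with $x_{\min}$.

\begin{lemma}
\label{lem:static}
Given $m$ curves sorted by $\prec$, we can build in $O(m)$ time a data structure and a sorted list $Y$ of $O(m)$ abscissae such that, once $x$ is located in $Y$, a prefix query at $x$ takes $O(1+k)$ time.
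\end{lemma}

We first deduce Lemma~\ref{lem:base}. Partition the curves into sorted sets $F_0,F_1,\dots$ with $|F_i|\in\{0,2^i\}$. Apply Lemma~\ref{lem:static} to each set, obtaining lists $Y_i$. Let $Y_i^*$ be the merge of $Y_i$ with every fourth element of $Y_{i+1}^*$, with pointers from each element to its predecessors in the two merged lists. Then $|Y_i^*|=O(\sum_{j\ge i}2^j/4^{j-i})=O(2^i)$. A query locates $x$ in $Y_0^*,Y_1^*,\dots$ in $O(1)$ time each, so it takes $O(\log n+k)$ time.

An insertion merges the new curve and $F_0,\dots,F_{i-1}$ into the first empty set $F_i$, and rebuilds $Y_i^*,\dots,Y_0^*$. This takes $O(2^i)$ time, which is $O(\log n)$ amortized. A deletion reinserts all other curves into an empty structure, in $O(n\log n)$ time. The space is $O(n)$. It remains to prove Lemma~\ref{lem:static}.

\subsection{Partitioning the curves into chains}

The \emph{envelope} $E(F)$ of a set $F$ is the left-to-right sequence of the curves that are lowest in $F$ at some abscissa. It is sorted by $\prec$. A \emph{chain} is a nonempty contiguous part of an envelope. The swap abscissae of consecutive curves increase along a chain. Hence they divide $X$ into the ranges in which each curve is the lowest of the chain. Moreover, at any $x$, the curves get higher as we walk along the chain away from the lowest one.

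\begin{lemma}
\label{lem:chains}
A set of $m$ curves sorted by $\prec$ can be partitioned in $O(m)$ time into a sequence of chains with the following properties.
\begin{enumerate}
\item Each chain $C$ except the first has a set of \emph{parents}. They belong to earlier chains and are consecutive on some envelope.
\item At every abscissa, each curve of $C$ has a parent of $C$ below it.
\item Each curve is a parent of $O(1)$ chains.
\end{enumerate}
\end{lemma}
\begin{proof}
Build a balanced binary tree whose leaves are the curves in the order $\prec$. We move down this tree and \emph{retire} some curves on the way. The other curves are divided into \emph{parts}, each consisting of the unretired curves of a subtree. Initially there is one part, and its envelope is the first chain. A curve is put in a chain when it first appears on the envelope of its part. It stays on the envelope of its part unless it is retired. There are two operations on a part $F$.
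\begin{itemize}
\item \emph{Divide} $F$ into the parts $F_1$ and $F_2$ of the left and right subtrees. If one of them is empty, nothing else happens. Otherwise $E(F)$ is a nonempty prefix of $E(F_1)$ followed by a suffix of $E(F_2)$. The remainders of $E(F_1)$ and $E(F_2)$ become chains, if they are nonempty. Their parents are the last curve of the prefix and the first curve of the suffix, if there is one. Each of these at most two curves receives a token.
\item \emph{Retire} a maximal run of consecutive curves of $E(F)$ that have three tokens each. The curves that replace the run on the envelope, if any, become a chain. Its parents are the curves of the run and its at most two neighbors on $E(F)$. Each neighbor receives a token.
\end{itemize}
We perform the divisions in order of depth. After each division, we retire runs until no unretired curve has three tokens. In the end every curve is retired or alone in its part, so every curve is in a chain.

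Property (1) is immediate. Since runs are maximal, no curve receives a fourth token. So a curve is a parent in at most four operations, which gives (3).

For (2), let $g$ be in a new chain with parents $f_1\prec\dots\prec f_j$. Let $J$ be the range in which one of the parents was lowest in $F$ before the operation. The claim is clear in $J$. If there are abscissae to the left of $J$, then $f_1$ is the last curve of the prefix or the left neighbor of the run, so $f_1\prec g$. As $f_1$ is below $g$ at $x_{\min}$ and somewhere in $J$, it is below $g$ to the left of $J$. Similarly, if there are abscissae to the right of $J$, then $g\prec f_j$. As $f_j$ is below $g$ somewhere in $J$, the pair has swapped, and $f_j$ stays below $g$.

To implement the operations we use the hull tree of~\cite{OvL81}. Envelopes are kept in concatenable search trees, and each node stores the portion of its envelope that is not on the envelope of its parent. Consider a node with $s$ leaves whose children have sets $F_1$ and $F_2$. Whether the lowest curve at $x$ belongs to $F_2$ is monotone in $x$, and it can be decided in $O(\log s)$ time. A binary search over the breakpoints of each of the two envelopes therefore finds the pair whose swap changes the answer. So the envelopes can be joined in $O(\log^2s)$ time, and the whole tree is built in $O(m)$ time.

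A division undoes one join. Retiring a curve undoes and redoes the joins on one path, in $O(\log^3s)$ time. Listing the new chains takes $O(m)$ additional time overall. Suppose that $\rho$ curves have been retired by the end of depth $i$. There have been fewer than $2^{i+1}$ divisions, so counting tokens gives $3\rho\le2\cdot2^{i+1}+2\rho$. Thus $\rho\le2^{i+2}$, and the total time is
\[
O\Bigl(m+\sum_{i\le\lceil\log_2 m\rceil}2^i\log^3(m/2^i)\Bigr)=O(m).\qedhere
\]
\end{proof}

\subsection{Searching the chains}

We define a directed graph in which every edge carries a range. It has a vertex for each chain $C$, and three vertices $f^-,f^+,f$ for each curve $f$. The edges are as follows.
\begin{itemize}
\item The edges $f^-\to f$ and $f^+\to f$ have range $X$. If $g$ follows $f$ in a chain, so do the edges $f^+\to g^+$ and $g^-\to f^-$.
\item For $f\in C$, there are edges from $C$ to $f^-$ and to $g^+$, where $g$ is the successor of $f$ in $C$, if any. They carry the range in which $f$ is the lowest curve of $C$.
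\item For each parent $f$ of $C$, the edge $f\to C$ carries the range in which $f$ is the lowest parent of $C$.
\end{itemize}
An edge is \emph{active} at $x$ if its range contains $x$. By Lemma~\ref{lem:chains}, the graph is acyclic and has size $O(m)$. At any abscissa, each vertex has at most $d=O(1)$ active incident edges.

A query at $x$ starts at the first chain and follows active edges, but never continues from a vertex of an unselected curve. On reaching a chain, it walks outwards from the lowest curve and finds all selected curves of that chain. If a chain other than the first contains a selected curve, then its lowest parent is selected. By induction on the order of the chains, all selected curves are found. No vertex is reached twice, so the search visits $O(1+k)$ vertices.

We find the active edges by fractional cascading~\cite{CG86}, which is simple in an acyclic graph. Process the vertices in reverse topological order. The list $Y_u$ of a vertex $u$ contains $x_{\min}$ and the ends of the ranges of all incident edges. For each edge $u\to u'$, it also contains every $2d$-th element of $Y_{u'}$ in the range of that edge, starting with the left end. Each element of $Y_u$ records its active outgoing edges and, for each of them, the last sampled element at or before it. Once $x$ is located in $Y_u$, we know the active outgoing edges, and we can locate $x$ at each of their heads in $O(d)$ steps.

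An element of $Y_{u'}$ lies in the ranges of at most $d$ incoming edges. So the total size $L$ of the lists satisfies $L\le O(m)+d\cdot L/(2d)$, which gives $L=O(m)$. The range ends at a vertex come in $O(1)$ sorted sequences, and at most $d$ edges are active at a time. Hence one sweep builds $Y_u$, and another extracts the samples for its incoming edges, both in $O(|Y_u|)$ time. Taking $Y$ to be the list of the first chain proves Lemma~\ref{lem:static}.

\section{Concluding remarks and other queries}
\label{sec:end}

We have shown that dynamic UDRR needs only linear space and logarithmic amortized update time. We finish with the matching lower bound and further uses of Lemma~\ref{lem:prefix}.

\paragraph{Optimality.}
The space and query bounds are those of the static problem. For updates we argue in the manner of~\cite{BJ02}. Consider any structure that allows coincident points and has query time $O(\log n+k)$. Insert $(a_1,0),\dots,(a_n,0)$, and query the unit disks centered at $(j,1)$ for $j=1,\dots,m$, where $m=\lceil\sqrt n\rceil$. All answers are empty exactly when no $a_i$ belongs to $\{1,\dots,m\}$. These inputs form a subset of $\mathbb R^n$ with $(m+1)^n$ connected components. Ben-Or~\cite{BO83} proved that an algebraic computation tree deciding membership in a subset of $\mathbb R^n$ with $c$ components has depth $\Omega(\log c)-O(n)$. The queries take $O(n)$ time, so the insertions need $\Omega(n\log n)$ time.

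\paragraph{Other queries.}
The following results need no new data structure.

\begin{corollary}
With $O(n)$ space and $O(\log n)$ amortized update time, we can support each of the following queries in the stated worst-case time.
\begin{enumerate}
\item Halfplane range reporting among points in the plane, in $O(\log n+k)$ time.
\item Finding the lowest curve at a given abscissa among curves of a pseudo-line family, in $O(\log n)$ time.
\item Deciding whether a unit disk contains a point of $P$, and returning such a point, in $O(\log n)$ time.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) After one of four rotations, the query halfplane is $\{p:y(p)-s\,x(p)\le c\}$ with $|s|\le1$. Apply Lemmas~\ref{lem:ties} and~\ref{lem:prefix} to the functions $f_p(s)=y(p)-s\,x(p)$ on $[-1,1]$.

(2) Run a prefix query at $x$ that selects nothing. It takes $O(\log n)$ time. It must test the lowest curve, since otherwise it would give the same answer when only that curve is selected. Return the lowest of the tested curves.

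(3) Follow the proof of Theorem~\ref{thm:main}. If a whole cluster lies in the disk, return any of its points. In place of each prefix query, test the lowest curve, found by (2).
\end{proof}

\paragraph{Open problems.}
Our update bound is amortized, and we do not know whether it can be made worst-case. Brodal and Jacob~\cite{BJ02} leave this open even for extreme-point queries. Our method also does not handle query disks of arbitrary radii, which lead to planes in 3D rather than to pseudo-lines.

\end{document}
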